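# Borel Banach Spaces Need Not Be Descriptive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Banach space which is a weak\* Borel subset of its bidual, although its weak and norm Borel σ-algebras differ. In particular, a Čech-analytic Banach space need not be descriptive. We also construct a σ-fragmentable Banach space which is not Čech-analytic. Both examples exist in ZFC and are built from variants of the broom sets of Talagrand and Kovařík.

## 1 Introduction

All Banach spaces are real, and biduals carry the weak\* topology. We compare the position of a Banach space in its bidual with the covering properties of its weak topology. By $(\mathcal F\wedge\mathcal G)_{\sigma\delta}$ we denote the class of countable intersections of countable unions of sets $F\cap G$, with $F$ closed and $G$ open.

**Definition 1.1 (Descriptive properties).** A Banach space $X$ is

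- *descriptive* (or has the *JNR property*) if for each $\varepsilon>0$ we can write $X=\bigcup_{n\in\omega}X_n$ so that every point of $X_n$ lies in a relatively weakly open subset of $X_n$ of diameter less than $\varepsilon$;
- *Borel* if it is a Borel subset of $X^{**}$;
- *Čech-analytic* if it results from the Suslin operation applied to Borel subsets of $X^{**}$;
- *σ-fragmentable* if for each $\varepsilon>0$ we can write $X=\bigcup_{n\in\omega}X_n$ so that every non-empty subset of $X_n$ has a non-empty relatively weakly open subset of diameter less than $\varepsilon$.

The third condition is equivalent to Čech-analyticity of $(X,w)$ in the sense of Fremlin, see [JNR2]. Recall that a norm is *Kadec* if the weak and norm topologies agree on its sphere. The following proposition collects results of Edgar and Schachermayer [E], Hansell [Han], and Jayne, Namioka and Rogers [JNR1, JNR2]. See also [On, R].

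**Proposition 1.2 (Known implications).** *For Banach spaces,*
$$\text{Kadec renormable}\Rightarrow\text{descriptive}\Rightarrow\text{Borel}\Rightarrow\text{Čech-analytic}\Rightarrow\sigma\text{-fragmentable}.$$
*A descriptive space is $(\mathcal F\wedge\mathcal G)_{\sigma\delta}$ in its bidual, and its norm closed subsets are weakly Borel.*

The classical examples do not separate these properties. The space $\ell_\infty$ has none of them [T1, JNR2], and Haydon [Hay] proved that they are all equivalent for the spaces $C_0(\Upsilon)$, where $\Upsilon$ is a tree. The question of reversing the implications goes back to [Han, JNR2] and is discussed in [NP, On, Or, MOTV]. We address the two parts of it which concern complexity in the bidual.

**Problem 1.3.** Is every Čech-analytic Banach space descriptive? Is this true at least for Borel spaces?

**Problem 1.4.** Is every σ-fragmentable Banach space Čech-analytic?

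## 2 Main Results and Open Problems

Our main result answers Problem 1.3 in the negative, even for the class appearing in Proposition 1.2.

**Theorem 2.1 (A Borel space which is not descriptive).** *There is a Banach space $X$ such that*

1. *$X$ is an $(\mathcal F\wedge\mathcal G)_{\sigma\delta}$ subset of $X^{**}$;*
2. *some bounded norm closed subset of $X$ is not weakly Borel.*

*In particular, $X$ is Borel and not descriptive.*

Problem 1.4 has a negative answer as well.

**Theorem 2.2 (A σ-fragmentable space which is not Čech-analytic).** *There is a scattered locally compact space $L$ such that $C_0(L)$ is σ-fragmentable and not Čech-analytic.*

Čech-analyticity therefore lies strictly between descriptiveness and σ-fragmentability. We do not know whether every Čech-analytic Banach space is Borel.

The method comes from Kovařík's analysis [K] of Talagrand's broom spaces [T2]. There, the complexity of a space in a compactification is tuned by deciding whether the bristles of a broom get a single limit point or are kept apart as in $\beta\omega$. Lower bounds come from a Baire category argument, which assembles one broom meeting countably many prescribed large sets. In a Banach space, the two kinds of closure correspond to weak convergence and to $\ell_1$-sequences.

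The new step in Theorem 2.1 is to attach brooms in two opposite directions, alternately and infinitely many times. One direction supplies functionals and the other supplies weakly compact sets. The category argument for this alternation is related to round elimination in distributed computing [L] and to Marks' method in Borel combinatorics [M, B]. Taking an $\ell_2$-sum of a sequence of norms is a device from [DFJP].

Section 3 contains a selection lemma used in both constructions. Theorem 2.1 is proved in Sections 4 and 5. Theorem 2.2 is proved in Section 6, which can be read independently of those two sections.

## 3 Preliminaries

For sequences, $t\sqsubseteq t'$ means that $t'$ extends $t$, and $t^\frown t'$ is the concatenation. A σ-ideal is *proper* if it does not contain the whole underlying set. Sets outside the ideal are called *positive*.

Let $\lambda$ be an infinite cardinal. A family of countable sets is *$\lambda$-wide* if every set of cardinality at most $\lambda$ is disjoint from some member of the family. When each $d\in P$ comes with a countable set $D(d)$, we call $P$ $\lambda$-wide if $\{D(d): d\in P\}$ is.

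We use the following case of Hajnal's free set theorem [Haj]. If $\kappa\ge\omega_2$ is a cardinal and $g(\xi)\subset\kappa$ is countable for each $\xi<\kappa$, then there is $A\subset\kappa$ of cardinality $\kappa$ with $\xi'\notin g(\xi)$ for all distinct $\xi,\xi'\in A$.

**Lemma 3.1 (Free selection).** *Let $\lambda$ be uncountable and let $P_n$, $n\in\omega$, be $\lambda$-wide. For $d\in P_n$, let $F_n(d)$ be a countable set disjoint from $D(d)$. Let $E$ and $T$ be sets of cardinality at most $\lambda$, and let $n(t)\in\omega$ for $t\in T$. Then there are $d_t\in P_{n(t)}$ such that the sets $D(d_t)$ are pairwise disjoint and miss $E\cup\bigcup_{t'\in T}F_{n(t')}(d_{t'})$.*

*Proof.* By recursion, choose $d_{\xi,n}\in P_n$ for $\xi<\lambda^+$ and $n\in\omega$ so that the sets $D(d_{\xi,n})$ are pairwise disjoint and miss $E$. Let $g(\xi)$ consist of those $\xi'$ for which $\bigcup_nD(d_{\xi',n})$ meets $\bigcup_nF_n(d_{\xi,n})$. This set is countable. Take distinct elements $\xi_t$, $t\in T$, of a free set for $g$ and put $d_t:=d_{\xi_t,n(t)}$. ∎

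## 4 Mixing Graphs and Their Brooms

In this section, we build the set $S$ which will index the generators of $X$. We start with one graph, repeatedly replace its vertices by brooms, and pass to the inverse limit.

**Definition 4.1 (Mixing ideals).** An *indexed graph* is a directed graph $H$ in which every edge $v\to u$ carries two non-negative integers, its *in-index* and its *out-index*. We write $\mathrm{In}(u)$ for the set of in-indices of edges ending at $u$, and $\mathrm{Out}(u)$ for the set of out-indices of edges starting at $u$.

A proper σ-ideal on $H$ is *mixing* if, for all positive sets $P,Q$ and all $k\in\omega$, some edge from $P$ to $Q$ has both indices at least $k$.

### 4.1 The Initial Graph

Let $\mathbb D$ be the set of all $d=(\ell,s,(D_i)_{i\in\omega})$, where $\ell<\omega_1$, $s<\omega_2$, and the $D_i$ are pairwise disjoint countable subsets of $\omega_2\setminus\{s\}$. We denote the entries by $\ell(d)$, $s(d)$, $D_i(d)$ and put
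$$D(d):=\{s(d)\}\cup\bigcup_iD_i(d).$$
We write $d\prec_i d'$ if $\ell(d)>\ell(d')$ and $D(d)=D_i(d')$.

Let $\Omega_d$ be the set of all sequences $(U_j)_{j\in\omega}$ of pairwise disjoint countable subsets of $\omega_2\setminus D(d)$. The vertices of $H_0$ are the pairs $\rho=(d,(U_j)_j)$ with $d\in\mathbb D$ and $(U_j)_j\in\Omega_d$. Such a vertex inherits $\ell$, $s$, $D_i$ and $D$ from $d$, and we put $U(\rho):=D(\rho)\cup\bigcup_jU_j(\rho)$.

For vertices $\rho,\rho'$ with first entries $d,d'$, there is an edge $\rho\to\rho'$ with in-index $i$ and out-index $j$ if
$$d\prec_id'\quad\text{and}\quad U(\rho')=D(\rho)\cup U_j(\rho).\tag{4.1}$$
The indices are unique, because $s(\rho)\in D_i(\rho')$ and $s(\rho')\in U_j(\rho)$.

**Lemma 4.2 (Mixing on $H_0$).** *The graph $H_0$ carries a mixing σ-ideal $\mathcal I_0$.*

*Proof.* We define an ideal on $\mathbb D$, then ideals on the sets $\Omega_d$, and combine them.

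Call $P\subset\mathbb D$ *large* if $\{d\in P:\ell(d)>\alpha\}$ is $\omega_1$-wide for each $\alpha<\omega_1$. The sets which are not large form a proper σ-ideal. Suppose that $P$ is large and that $F$ assigns to each $d\in P$ a countable set disjoint from $D(d)$. Let $W(P,F)$ consist of those $d'$ for which
$$\text{for infinitely many }i,\text{ some }d\in P\text{ satisfies }d\prec_id'\text{ and }D(d')\cap F(d)=\emptyset .$$

We claim that any countable intersection of such sets is large. List the pairs involved as $(P_n,F_n)$, $n\in\omega$, repeating each infinitely often. Fix $\alpha<\omega_1$ and a set $E$ with $|E|\le\omega_1$. Apply Lemma 3.1, with $T=\omega$ and $n(t)=t$, to obtain $d_n\in P_n$ with $\ell(d_n)>\alpha+1$. Choose $s<\omega_2$ outside $E$ and outside all the sets $D(d_n)$ and $F_n(d_n)$. Then $d':=(\alpha+1,s,(D(d_n))_n)$ lies in every $W(P_n,F_n)$, and $D(d')$ misses $E$. This proves the claim.

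Let $\mathcal J$ be the σ-ideal generated by the non-large sets and the complements of the sets $W(P,F)$. By the claim, $\mathcal J$ is proper. Every $\mathcal J$-positive set is large and meets every $W(P,F)$.

Let $\mathcal K_d$ be the σ-ideal on $\Omega_d$ generated by the complements of the sets
$$\Big\{(U_j)_j: F\cap\bigcup_jU_j=\emptyset\Big\}\quad\text{and}\quad\{(U_j)_j:U_j\in\mathcal U\text{ for infinitely many }j\},$$
where $F$ is countable and $\mathcal U$ is an $\omega$-wide family of countable subsets of $\omega_2$. Countably many such requirements can be met by choosing the $U_j$ one at a time, so $\mathcal K_d$ is proper.

For $N\subset H_0$, let $N_d\subset\Omega_d$ be its section at $d$, and let $N':=\{d:N_d\notin\mathcal K_d\}$. Then $\mathcal I_0:=\{N:N'\in\mathcal J\}$ is a proper σ-ideal.

To see that it is mixing, fix positive sets $P,Q\subset H_0$ and $k\in\omega$. For $d\in P'$, put
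$$\mathcal U_d:=\{U(\rho')\setminus D(d):\ \rho'=(d',(U'_j)_j)\in Q,\ d\prec_id'\text{ for some }i\ge k\}.$$
Suppose that no $\mathcal U_d$ is $\omega$-wide. For each $d\in P'$, choose a countable set $F(d)$, disjoint from $D(d)$, which meets every member of $\mathcal U_d$. Since $Q'$ meets $W(P',F)$, there are $d\in P'$, $d'\in Q'$ and $i\ge k$ with $d\prec_id'$ and $D(d')\cap F(d)=\emptyset$. Since $Q_{d'}\notin\mathcal K_{d'}$, some $\rho'\in Q$ with first entry $d'$ has $U(\rho')\cap F(d)=\emptyset$. This contradicts the choice of $F(d)$.

Hence $\mathcal U_d$ is $\omega$-wide for some $d\in P'$. Since $P_d\notin\mathcal K_d$, some $\rho\in P$ with first entry $d$ has $U_j(\rho)\in\mathcal U_d$ for some $j\ge k$. By (4.1), this gives the required edge. ∎

### 4.2 Incoming and Outgoing Brooms

**Definition 4.3 (Broom graphs).** An *incoming broom* in an indexed graph $H$ is a mapping $x:T\to H$, defined on a non-empty tree $T\subset\omega^{<\omega}$, such that for $t\in T$ and $i\in\omega$:

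- $t^\frown i\in T$ if and only if $i\in\mathrm{In}(x(t))$;
- in that case, $x(t^\frown i)\to x(t)$ is an edge with in-index $i$.

The *root* of $x$ is $\pi(x):=x(\emptyset)$. For $i\in\mathrm{In}(\pi(x))$, the $i$-th *bristle* of $x$ is the incoming broom $x^i:t\mapsto x(i^\frown t)$.

The graph $H^-$ has the incoming brooms as vertices. Its edges are $x^i\to x$, with the indices of $\pi(x^i)\to\pi(x)$. The graph $H^+$ of *outgoing brooms* is defined symmetrically, by reversing the arrows and exchanging the roles of the two indices.

Unlike in [K], the tree $T$ may be ill-founded. Every $u\in H$ is the root of a broom, which can be constructed level by level. The bristles of a broom can be prescribed independently, so in $H^-$ we may identify
$$\pi^{-1}(u)=\prod_{i\in\mathrm{In}(u)}\{x\in H^-:\pi(x)\to u\text{ is an edge with in-index }i\}.\tag{4.2}$$
We give the factors the discrete topology. Then $\pi^{-1}(u)$ is a non-empty completely metrizable space. The same applies to $H^+$. The definition and (4.2) yield:

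**(B1)** The mapping $\pi:H^\pm\to H$ preserves edges and their indices. Moreover, $\mathrm{In}(x)=\mathrm{In}(\pi(x))$ and $\mathrm{Out}(x)=\mathrm{Out}(\pi(x))$.

**(B2)** In $H^-$, an edge is determined by its end and its in-index. In $H^+$, it is determined by its start and its out-index.

For $N\subset H^\pm$, put
$$N^\dagger:=\{u\in H:N\cap\pi^{-1}(u)\text{ is non-meager in }\pi^{-1}(u)\}.$$
This operation commutes with countable unions.

**Lemma 4.4 (Brooms preserve mixing).** *If $\mathcal I$ is mixing on $H$, then $\{N:N^\dagger\in\mathcal I\}$ is mixing on $H^-$. The same holds for $H^+$.*

*Proof.* By symmetry, it suffices to treat $H^-$. The new σ-ideal is proper by the Baire theorem. Let $P,Q\subset H^-$ be positive and let $k\in\omega$.

For each $u\in Q^\dagger$, the set $Q$ is dense in some non-empty basic open subset of (4.2). Hence there are $k'\ge k$ and an $\mathcal I$-positive set $R\subset Q^\dagger$ such that, for $u\in R$, this basic set restricts only coordinates below $k'$.

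Take an edge $v\to u$ from $P^\dagger$ to $R$ with both indices at least $k'$, and let $i$ be its in-index. Pick $x\in P$ with root $v$. By density, some $y\in Q$ with root $u$ has $y^i=x$. The edge $x\to y$ has the same indices as $v\to u$. ∎

### 4.3 The Limit Graph

Put $H_1:=H_0^-$, $H_2:=H_1^+$, $H_3:=H_2^-$, and so on. Let $\mathcal I_n$ be the mixing ideal on $H_n$ given by Lemmas 4.2 and 4.4. Define
$$S:=\Big\{u=(u[n])_n\in\prod_nH_n:\ \pi(u[n+1])=u[n]\text{ for all }n\Big\}.$$
A subset of $S$ is *null* if it is contained in $\bigcup_n\{u:u[n]\in N_n\}$ for some sets $N_n\in\mathcal I_n$. Null sets form a σ-ideal, and a non-null set has a positive image in every $H_n$.

**Lemma 4.5 (The limit ideal is proper).** *The set $S$ is not null.*

*Proof.* Given $N_n\in\mathcal I_n$, put
$$M_n:=N_n\cup N_{n+1}^\dagger\cup N_{n+2}^{\dagger\dagger}\cup\dots\in\mathcal I_n .$$
Then $M_{n+1}^\dagger\subset M_n$. Choose $u[0]\notin M_0$. If $u[n]\notin M_n$, then $M_{n+1}$ is meager in $\pi^{-1}(u[n])$, so we can choose $u[n+1]\notin M_{n+1}$ in this fiber. The resulting $u\in S$ has $u[n]\notin N_n$ for all $n$. ∎

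For $u\in S$, the symbols $\ell(u)$, $s(u)$, $D(u)$, $U_j(u)$, $\mathrm{In}(u)$ and so on refer to $u[0]$. We write $v\to u$ if $v[n]\to u[n]$ for all $n$. The indices of these edges do not depend on $n$.

Let $i\in\mathrm{In}(u)$. By (B1) and (B2), for each odd $n$ exactly one edge with in-index $i$ ends at $u[n]$, and these edges project onto one another. So there is exactly one edge $u^-_i\to u$ in $S$ with in-index $i$. Using even $n\ge2$, we likewise get exactly one edge $u\to u^+_j$ with out-index $j$ for each $j\in\mathrm{Out}(u)$.

Iterating, we define $u^-_t$ and $u^+_t$ for those $t\in\omega^{<\omega}$ for which all the steps are possible, with $u^\pm_\emptyset=u$. Thus $v=u^-_t$ for some $t$ if and only if $u=v^+_{t'}$ for some $t'$.

**Lemma 4.6 (Basic properties of $S$).**

1. *Let $u[n]=v[n]$. If $n$ is odd, then $u^-_t$ and $v^-_t$ are defined for the same $t$, and $u^-_t[n]=v^-_t[n]$. If $n\ge2$ is even, the same holds with $+$ in place of $-$.*
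2. *$s(u^-_{t'})\in D(u^-_t)$ if and only if $t\sqsubseteq t'$.*
3. *If $u=v^+_{j^\frown t}$, then $D(u)\subset D(v)\cup U_j(v)$.*

*Proof.* Part 1 follows from (B1) and (B2) by induction on the length of $t$. For part 2, note that the sets $D(u^-_{t^\frown i})=D_i(u^-_t)$ are pairwise disjoint subsets of $D(u^-_t)\setminus\{s(u^-_t)\}$. For part 3, (4.1) shows that $U$ decreases along edges. Hence $D(u)\subset U(u)\subset U(v^+_j)=D(v)\cup U_j(v)$. ∎

## 5 A Borel Space which is Not Descriptive

We now turn $S$ into a Banach space. The outgoing brooms will become weakly compact sets, which gives part 1 of Theorem 2.1. Mixing gives part 2.

### 5.1 Handles and the Norm

Let $G\subset\omega_2$ be finite and let $u\in S$. Put $B_G(u):=\{t:s(u^-_t)\in G\}$. If this set is non-empty, let $h$ be its *handle*, that is, the longest common initial segment of its elements, and put $r_G(u):=u^-_h$. Otherwise put $r_G(u):=*$.

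If $v=u^-_t$ and every element of $B_G(u)$ extends $t$, then $r_G(u)=r_G(v)$. Together with Lemma 4.6(2), this gives
$$v=u^-_t,\quad G\cap D(u)\subset D(v)\ \Longrightarrow\ r_G(u)=r_G(v).\tag{5.1}$$
It also gives $r_G(u)=r_G(r_{G'}(u))$ for $G\subset G'$, where $r_G(*):=*$.

For $m\ge1$, define $q_{m,G}(u):=r_G(u)[2m+1]$, where $*[n]:=*$. By Lemma 4.6(1), this value depends only on $u[2m+1]$. An *$(m,G)$-cell* is a non-empty set of the form $q_{m,G}^{-1}(z)$ with $z\ne*$. The preceding remarks show that
$$m\le m',\ G\subset G'\ \Longrightarrow\ \text{each }(m,G)\text{-cell is a union of }(m',G')\text{-cells}.\tag{5.2}$$

For a finitely supported $a:S\to\mathbb R$, write $a(C):=\sum_{u\in C}a(u)$ and define
$$|a|_{m,G}:=\sum_{C\text{ an }(m,G)\text{-cell}}|a(C)|,\qquad p_m(a):=\sup_{|G|\le m}|a|_{m,G}.$$
By (5.2), $|a|_{m,G}$ is non-decreasing in $m$ and $G$. Hence $p_1(a)\le p_2(a)\le\dots\le\|a\|_1$.

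**Definition 5.1 (The space $X$).** Let $Z_m$ be the Hausdorff completion of $(c_{00}(S),p_m)$. Let $X$ be the Hausdorff completion of $c_{00}(S)$ under
$$\|a\|:=\Big(\sum_{m\ge1}\frac{p_m(a)^2}{m^2}\Big)^{1/2}.$$
By $x_u\in X$ we denote the image of the unit vector at $u$, and by $T_m:X\to Z_m$ the canonical operator.

We identify elements of $c_{00}(S)$ with their images in $X$, and extend each $p_m$ to $X$ by continuity. The mapping $f\mapsto(T_mf/m)_m$ embeds $X$ isometrically into $Z:=(\bigoplus_mZ_m)_{\ell_2}$.

**Lemma 5.2 (Basic properties of the generators).** *The set $\{x_u:u\in S\}$ is bounded, and:*

1. *If $u[2m+1]=v[2m+1]$, then $T_mx_u=T_mx_v$ and $\|x_u-x_v\|\le2/\sqrt m$.*
2. *If $\ell(u)\ne\ell(v)$, then $\|x_u-x_v\|\ge1$.*
3. *If $u_n=v^+_{j_n{}^\frown t_n}$ with distinct $j_n$, then $x_{u_n}\to x_v$ weakly.*
4. *For each $v$, the set $K_v$ of all the vectors $x_{v^+_t}$ is weakly compact.*

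*Proof.* Boundedness holds because $p_k(x_u)\le1$ for all $k$.

(1) We have $p_k(x_u-x_v)=0$ for $k\le m$, and $p_k(x_u-x_v)\le2$ for all $k$.

(2) Suppose that $\ell(u)<\ell(v)$, and take $G=\{s(u)\}$. Then $r_G(u)=u$, while either $r_G(v)=*$ or $\ell(r_G(v))\ge\ell(v)$. So the $(1,G)$-cell of $u$ does not contain $v$, and $p_1(x_u-x_v)\ge1$.

(3) A set $G$ with $|G|\le m$ meets at most $m$ of the sets $U_j(v)$. By Lemma 4.6(3) and (5.1), $r_G(u_n)=r_G(v)$ for all but at most $m$ indices $n$. Therefore the average $y$ of any $k$ terms of the sequence $(x_{u_n}-x_v)_n$ satisfies $p_m(y)\le\min\{2,2m/k\}$. By dominated convergence, the norms of these averages tend to $0$ uniformly as $k\to\infty$. Hence the sequence is weakly null.

(4) We use induction on $\ell(v)$, noting that $\ell(v^+_j)<\ell(v)$. Any sequence in $K_v$ has a subsequence which is constantly $x_v$, or lies in a single $K_{v^+_j}$, or is as in (3). So $K_v$ is weakly sequentially compact, and the Eberlein–Šmulian theorem applies. ∎

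### 5.2 Upper Bound on the Complexity

For each $f\in X$, the numbers $p_k(f)$ grow sublinearly. Consequently, at a suitable scale, finitely many cells carry almost all the mass of $f$. The next lemma extends this to the elements close to $f$.

**Lemma 5.3 (Localization).** *Let $m\ge1$ and $\eta>0$. There is a countable family $\mathcal A$ of subsets of $X$ with the following property. For every $f\in X$, there are $A\in\mathcal A$, $\varphi\in X^*$, $c\in\mathbb R$ and a weakly compact set $K\subset Z_m$ such that $f\in A\cap\{\varphi>c\}$ and*
$$T_m(A\cap\{\varphi>c\})\subset K+3\eta B_{Z_m}.\tag{5.3}$$

*Proof.* For integers $N>m$ and $M\ge1$ and a rational number $r$, let $A(N,M,r)$ consist of those $g\in X$ for which some $a\in c_{00}(S)$ satisfies
$$\|a\|_1\le M,\qquad p_{N+m}(a)\le r,\qquad p_{N+m}(g-a)<\eta.\tag{5.4}$$
Let $\mathcal A$ be the family of all these sets, and fix $f\in X$.

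There is $N>m$ with $p_{N+m}(f)<p_N(f)+\eta$. Otherwise $p_k(f)$ would grow at least linearly, and $\sum_k p_k(f)^2/k^2$ would diverge. Choose a rational $r$ with
$$p_{N+m}(f)<r<p_N(f)+\eta .$$
By density of $c_{00}(S)$, we have $f\in A:=A(N,M,r)$ for some $M$.

Consider the functionals $\varphi(a)=\sum_{i\le n}\pm a(C_i)$, where $|G|\le N$ and $C_1,\dots,C_n$ are distinct $(N,G)$-cells. They are dominated by $p_N$ and their supremum is $p_N$, on $c_{00}(S)$ and hence on $X$. Choose one with $\varphi(f)>c:=r-\eta$, and put $E:=C_1\cup\dots\cup C_n$.

We claim that $\{T_mx_u:u\in E\}$ is relatively weakly compact. Fix $i\le n$, and fix $w=r_G(u_0)$ for some $u_0\in C_i$. Any $u\in C_i$ has the form $v^+_t$, where $v=r_G(u)$ satisfies $v[2N+1]=w[2N+1]$. As $2m+2\le2N+1$, Lemma 4.6(1) gives $u[2m+2]=w^+_t[2m+2]$. By Lemma 5.2(1), $T_mx_u\in T_m(K_w)$. The claim now follows from Lemma 5.2(4).

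By Krein's theorem, the closed absolutely convex hull $K$ of $\{MT_mx_u:u\in E\}$ is weakly compact.

Let $g\in A\cap\{\varphi>c\}$, and let $a$ be as in (5.4). Then $\varphi(a)>r-2\eta$. Take any $G'$ with $|G'|\le m$ and put $G'':=G\cup G'$. By (5.2), $E$ is a union of $(N+m,G'')$-cells, so
$$\begin{aligned}
r\ge|a|_{N+m,G''}&=|a1_E|_{N+m,G''}+|a1_{S\setminus E}|_{N+m,G''}\\
&\ge\varphi(a)+|a1_{S\setminus E}|_{m,G'} .
\end{aligned}$$
Thus $p_m(a1_{S\setminus E})\le2\eta$, and $p_m(g-a1_E)\le3\eta$. Since $T_m(a1_E)\in K$, this proves (5.3). ∎

*Proof of Theorem 2.1(1).* Fix $m$ and $\eta$, and let $\mathcal A$ be given by Lemma 5.3. For $A\in\mathcal A$, let $O_A$ be the union of all the sets $\{g\in X^{**}:g(\varphi)>c\}$ for which (5.3) holds with some weakly compact $K$. The set $O_A$ is weak\* open, and
$$X\subset Y_{m,\eta}:=\bigcup_{A\in\mathcal A}\big(\overline A^{w^*}\cap O_A\big).$$
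Every $g\in Y_{m,\eta}$ lies in the weak\* closure of some set $A\cap\{\varphi>c\}$ satisfying (5.3). Hence $T_m^{**}g$ lies in the weak\* compact set $K+3\eta B_{Z_m^{**}}$, and $\operatorname{dist}(T_m^{**}g,Z_m)\le3\eta$.

Suppose now that $g\in\bigcap_{m,k\ge1}Y_{m,1/k}$. Then $T_m^{**}g\in Z_m$ for all $m$. Identifying $X^{**}$ with $X^{\perp\perp}\subset Z^{**}=(\bigoplus_mZ_m^{**})_{\ell_2}$, we get $g\in X^{\perp\perp}\cap Z=X$. Therefore $X=\bigcap_{m,k\ge1}Y_{m,1/k}$, which is an $(\mathcal F\wedge\mathcal G)_{\sigma\delta}$ set. ∎

### 5.3 A Zero–One Law for Weakly Borel Sets

**Proposition 5.4 (Zero–one law).** *If $B\subset X$ is weakly Borel, then either $\{u:x_u\in B\}$ or its complement in $S$ is null.*

*Proof.* The sets $B$ with this property form a σ-algebra, so we may assume that $B$ is weakly open. Suppose that neither $P:=\{u:x_u\in B\}$ nor $Q:=S\setminus P$ is null.

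For $v\in P$, choose a weak neighborhood $V$ of $x_v$ and $m\ge1$ with $V+(2/\sqrt m)B_X\subset B$. By Lemma 5.2(3), $x_{v^+_j}\in V$ for all but finitely many $j\in\mathrm{Out}(v)$. So there is $k\in\omega$ such that
$$x_{v^+_j}+(2/\sqrt m)B_X\subset B\quad\text{for all }j\in\mathrm{Out}(v)\text{ with }j\ge k.\tag{5.5}$$
One pair $(m,k)$ works for all $v$ in some non-null set $P_0\subset P$.

Put $n:=2m+2$. The images of $P_0$ and $Q$ in $H_n$ are positive. By mixing, there are $v\in P_0$, $u\in Q$ and an edge $v[n]\to u[n]$ with out-index $j\ge k$. By (B1) we have $j\in\mathrm{Out}(v)$, and by (B2) we have $u[n]=v^+_j[n]$. Lemma 5.2(1) and (5.5) now give $x_u\in B$, contradicting $u\in Q$. ∎

*Proof of Theorem 2.1(2).* Since $\omega_1\le2^\omega$, there are sets $A_n\subset\omega_1$, $n\in\omega$, which separate the points of $\omega_1$. Let $C_n$ be the norm closure of $\{x_u:\ell(u)\in A_n\}$. By Lemma 5.2(2), $x_u\in C_n$ if and only if $\ell(u)\in A_n$.

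Suppose that all the sets $C_n$ are weakly Borel. By Proposition 5.4, $\ell$ is then constant outside a null set. However, each set $\{\rho\in H_0:\ell(\rho)=\alpha\}$ spans no edge, and so belongs to $\mathcal I_0$. Hence $S$ is null, contradicting Lemma 4.5.

Thus some $C_n$ is not weakly Borel. By Proposition 1.2, $X$ is not descriptive. ∎

**Remark 5.5 (Separable slices).** In Lemma 5.3, the sets $K$ are separable and the neighborhoods are half-spaces. Intersect the members of $\mathcal A$ with sets on which $\sum_{k>m}p_k^2/k^2$ is small. We obtain countably many sets such that, for each $\varepsilon>0$, every $f\in X$ lies in a slice of one of them which is covered by countably many sets of diameter less than $\varepsilon$. Nevertheless, $X$ has no equivalent locally uniformly rotund norm, since such norms are Kadec.

As we recall it, a renorming theorem announced by Montesinos and Orihuela [MO] has a hypothesis of this kind. We have not seen its final formulation. The space $X$ shows that the condition just stated is not sufficient by itself.

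## 6 Almost Disjoint Brooms and Čech-Analyticity

In this section, we prove Theorem 2.2. As in [T2] and [K, Chapter IV], we use almost disjoint brooms to force a point of the remainder into every simply described set which contains the space. Almost disjointness is arranged by a standard counting argument of the "black box" type.

### 6.1 The Space $L$

Let $\lambda:=\beth_\omega$ and $\mu:=2^\lambda$. Then $\mu=\lambda^\omega=\mu^\lambda$ and $\operatorname{cf}\mu>\lambda$. A *task* is a pair $(\alpha,(v_t)_{t\in\lambda^{<\omega}})$ with $\alpha<\omega_1$ and all $v_t<\mu$. List the tasks in a sequence of length $\mu$, each appearing $\mu$ times.

By recursion on $u<\mu$, we define an ordinal $\ell(u)$, the *bristles* of $u$, and a countable set $D(u)\subset u+1$. Let $(\alpha,(v_t)_t)$ be the $u$-th task, and put $\ell(u):=\alpha$. The task is *ready at $u$* if $v_t<u$ and $\ell(v_t)>\alpha$ for all $t$, and the sets $D(v_t)$ are pairwise disjoint. If it is not ready, then $u$ has no bristles and $D(u):=\{u\}$.

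Suppose that it is ready. For $w<u$, the set $D(w)$ meets only countably many sets $D(v_t)$. So there are at most $2^\omega$ sequences $b\in\lambda^\omega$ such that $D(w)$ meets $D(v_{b|n})$ for infinitely many $n$. As $|u|\cdot2^\omega<\lambda^\omega$, we can choose $b=b_u$ for which this happens for no $w<u$. The bristles of $u$ are the ordinals $v_{b_u|n}$, $n\in\omega$, and
$$D(u):=\{u\}\cup\bigcup_nD(v_{b_u|n}).$$

Induction on $u$, respectively on $\max\{u,w\}$, gives:

**(L1)** If $w\in D(u)\setminus\{u\}$, then $\ell(w)>\ell(u)$, and $D(w)\subset D(v)$ for some bristle $v$ of $u$.

**(L2)** Each intersection $D(u)\cap D(w)$ is a finite disjoint union of sets of the form $D(z)$.

Let $L$ be the set $\mu$ with the following topology. A set is open if, together with any $u$, it contains $D(v)$ for all but finitely many bristles $v$ of $u$.

By (L1) and (L2), each $D(u)$ is clopen. By induction on $u$, it is also compact. Since $u=\max D(u)$, these sets separate points, and the least element of any non-empty subset of $L$ is isolated in it. Hence $L$ is a scattered locally compact Hausdorff space. Put $Y:=C_0(L)$ and $y_u:=1_{D(u)}\in Y$.

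### 6.2 Fragmenting $C_0(L)$

**Lemma 6.1 (Scattered pieces).** *Let $\Sigma_n$ be the set of integer combinations of the functions $y_u$ with exactly $n$ non-zero coefficients. Then $\Sigma_n$ is scattered in the pointwise topology. Moreover, $\bigcup_n\Sigma_n$ contains every integer-valued element of $Y$.*

*Proof.* The functions $y_u$ are linearly independent, because $u=\max D(u)$. By (L2), their integer span is a ring. It contains the indicators of the basic neighborhoods $D(u)\setminus(D(v_1)\cup\dots\cup D(v_k))$, where the $v_i$ are bristles of $u$. Hence it contains the indicators of all compact open sets, which proves the second assertion.

To $g=\sum_ua(u)y_u\in\Sigma_n$, assign the non-decreasing list of the ordinals $\ell(u)$, $u\in\operatorname{supp}a$. Given a non-empty $A\subset\Sigma_n$, take $g\in A$ whose list is lexicographically least. Suppose that $g'=\sum_ua'(u)y_u\in A$ agrees with $g$ on the finite set $\operatorname{supp}a$. It suffices to show that $a=a'$.

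If not, let $\beta$ be the least value of $\ell$ on $\operatorname{supp}(a-a')$. By (L1), $(g-g')(w)=(a-a')(w)$ whenever $\ell(w)=\beta$. So $a'$ agrees with $a$ on $\operatorname{supp}a\cap\{\ell=\beta\}$. Compared with $\operatorname{supp}a$, the set $\operatorname{supp}a'$ therefore has the same points with $\ell<\beta$ and strictly more points with $\ell=\beta$. Both lists have length $n$, so the list of $g'$ is lexicographically smaller, a contradiction. ∎

The passage from integer-valued functions to all of $Y$ uses a familiar rounding argument.

**Proposition 6.2.** *The space $Y$ is σ-fragmentable.*

*Proof.* For $\eta>0$, let $Y_\eta$ consist of those $f\in Y$ which take no value in $\eta(\mathbb Z+\frac12)$. For any $f\in Y$, the set $f(L)\cup\{0\}$ is countable and compact. Hence $\{\eta>0:f\in Y_\eta\}$ is open and co-countable. Given $\varepsilon>0$, the sets $Y_\eta$ with rational $\eta\in(0,\varepsilon)$ thus cover $Y$.

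For $f\in Y_\eta$, let $\hat f(u)$ be the integer nearest to $f(u)/\eta$. Then $\hat f\in Y$. The mapping $f\mapsto\hat f$ is pointwise continuous on $Y_\eta$, and its fibers have diameter at most $\eta$.

By Lemma 6.1, the sets $\{f\in Y_\eta:\hat f\in\Sigma_n\}$, $n\in\omega$, cover $Y_\eta$. If $A$ is a non-empty subset of one of them, then its image has an isolated point. The preimage of this point in $A$ is relatively weakly open and has diameter less than $\varepsilon$. ∎

### 6.3 A Point of the Remainder

**Proposition 6.3 (Inseparable points).** *For every countable family $\mathcal O$ of weak\* open subsets of $Y^{**}$, there are $u\in L$ and $z\in Y^{**}\setminus Y$ such that $y_u$ and $z$ belong to exactly the same members of $\mathcal O$.*

*Proof.* We may assume that $Y^{**}\in\mathcal O$.

Let $v\in L$, and let $V$ be a weak\* neighborhood of $y_v$. We claim that there is a countable $F\subset L\setminus D(v)$ such that $y_u\in V$ whenever $v\in D(u)$ and $D(u)\cap F=\emptyset$. Otherwise we could recursively choose $u_n$ with $v\in D(u_n)$ and $y_{u_n}\notin V$, and with the sets $D(u_n)\setminus D(v)$ pairwise disjoint. This is impossible, since bounded disjointly supported sequences in $C_0(L)$ are weakly null.

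By the claim and regularity of the weak\* topology, we can choose countable sets $F(v)\subset L\setminus D(v)$ such that
$$y_v\in O\in\mathcal O\ \Longrightarrow\ \overline{\{y_u:v\in D(u),\ D(u)\cap F(v)=\emptyset\}}^{\,w^*}\subset O.\tag{6.1}$$

For $O\in\mathcal O$ and $\alpha<\omega_1$, put $P(O,\alpha):=\{v:\ell(v)\ge\alpha,\ y_v\in O\}$. Let $\mathcal O_\alpha$ consist of those $O$ for which $P(O,\alpha)$ is $\lambda$-wide. We have $Y^{**}\in\mathcal O_\alpha$, since tasks which are never ready produce $\mu$ points $v$ with $\ell(v)=\alpha$ and $D(v)=\{v\}$.

The countable families $\mathcal O_\alpha$ decrease with $\alpha$, so we can fix $\alpha$ with $\mathcal O_\alpha=\mathcal O_{\alpha+1}=\{O_n:n\in\omega\}$. Choose a set $E$ with $|E|\le\lambda$ which meets $D(v)$ whenever $v\in P(O,\alpha)$ and $O\in\mathcal O\setminus\mathcal O_\alpha$.

By Lemma 3.1, there are $v_t\in P(O_{|t|},\alpha+1)$, $t\in\lambda^{<\omega}$, such that the sets $D(v_t)$ are pairwise disjoint and miss $E':=E\cup\bigcup_tF(v_t)$. Let $R$ be the set of those $u\notin E'$ at which the task $(\alpha,(v_t)_t)$ is listed and ready. Since $\operatorname{cf}\mu>\lambda$, we have $|R|=\mu$.

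Each $u\in R$ satisfies $\ell(u)=\alpha$ and $D(u)\cap E'=\emptyset$. By (6.1), applied to the bristles of $u$, the function $y_u$ belongs to every $O_n$. By the choice of $E$, it belongs to no other member of $\mathcal O$.

Since $|\lambda^{<\omega}|<|R|$, there is $b\in\lambda^\omega$ each of whose initial segments is shared by $b_u$ for infinitely many $u\in R$. Choose distinct $u_j\in R$ with $b_{u_j}|j=b|j$, and let $z$ be a weak\* cluster point of $(y_{u_j})_j$.

For $j\ge n$, the point $v_{b|n}$ is a bristle of $u_j$, so $z\in O_n$ by (6.1). The remaining members of $\mathcal O$ are open and contain no $y_{u_j}$, so they do not contain $z$. Thus $z$ and $y_{u_0}$ lie in the same members of $\mathcal O$.

Finally, $(y_{u_j})_j$ converges pointwise to the indicator of $\bigcup_nD(v_{b|n})$. This set is an infinite disjoint union of non-empty open sets, so it is not compact. Hence $z\notin Y$. ∎

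*Proof of Theorem 2.2.* By Proposition 6.2, $Y$ is σ-fragmentable. Suppose that it results from the Suslin operation applied to Borel subsets of $Y^{**}$. These countably many Borel sets lie in the σ-algebra generated by some countable family $\mathcal O$ of open sets. Two points which belong to the same members of $\mathcal O$ are then either both in $Y$ or both outside it. This contradicts Proposition 6.3. ∎
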